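# Three-state Neural Network: Exact Retrieval from the Untruncated Mutual Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Blume-Emery-Griffiths (BEG) neural network of Dominguez and Korutcheva is a second-order approximation to the mutual information $I$ between ternary neurons and patterns. We analyse rigorously the fully connected network in which $I$ is kept to all orders. For $N$ neurons and pattern activity $a$, its error-free capacity is $N\ln N/(2v)$, with an explicit $v=v(a)$, against order $N/\ln N$ for the BEG network. At every finite load $\alpha$ the pattern itself is an attractor, with radius $N\exp[-2v\alpha+O(\sqrt{1+\alpha})]$. The temperature-load boundary of error-free retrieval is obtained in closed form. When the information is exponentiated, one sweep recovers the pattern exactly, up to its global sign, even from cues with vanishing overlap. This holds at every exponential load below the information in the cue, and no retrieval procedure reaches a higher rate.

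## 1. Introduction

An associative memory is judged by how many patterns it holds, how accurately it returns them, and how poor a cue it tolerates. For multi-state neurons the overlap does not capture the last two properties, and the mutual information is a better measure. The simplest such case has $p=\alpha N$ ternary patterns with independent entries,

$$
P(\xi_i^\mu=\pm1)=a/2,\qquad P(\xi_i^\mu=0)=1-a. \tag{1}
$$

We keep the activity $a\in(0,1)$ fixed.

Dominguez and Korutcheva [1] proposed to use the mutual information as an energy. They expanded it to second order, replaced the neural activity by $a$, and arrived at a disordered BEG Hamiltonian. In the extremely diluted network they found enlarged basins of attraction: a cue that locates the active sites can lead to partial retrieval from almost zero overlap. They left open the effect of the higher-order terms.

The construction was later extended to more states [2]. For the fully connected BEG network, replica theory gives retrieval with errors up to $\alpha=0.091$ at $a=2/3$ [3]. Rigorous work gives order $N/\ln N$ patterns without errors and order $N$ with errors [4]. The sparse regime $a\to0$ has been treated separately [5,6]. All these studies use the truncated Hamiltonian.

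Multi-neuron interactions built from powers of the overlap give polynomial capacities [7,8], and exponentials of the overlap give exponential ones [9,10]. For binary patterns, Ref. [9] proves simultaneous recall of all patterns from randomly flipped cues, at rates below half the information in the cue. Ref. [10] also treats the recall of a typical pattern, which is our criterion. These recall mechanisms rely on a macroscopic overlap, so they do not cover the cues that motivated [1].

Here we solve the untruncated model. Its behaviour is governed by the constant

$$
v=\max\Big\{\frac4a,\ \frac{2-a}{a(1-a)}\Big\}. \tag{2}
$$

With $d$ errors present, the exact information restores each neuron with a force $\ln(N/d)$, whereas the BEG force is bounded. We show that this gives exact retrieval at every finite $\alpha$, and up to the sharp threshold $p\simeq N\ln N/(2v)$. We then exponentiate the information and obtain retrieval from vanishing overlap up to the Shannon limit, with one Hamiltonian for a whole family of noise laws.

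Section 2 defines the model. In Section 3 we reduce the mutual information near a pattern to a random-field Hamiltonian. Section 4 treats the zero-temperature dynamics and Section 5 the phase diagram. Section 6 discusses the scope of the results.

## 2. The model

The neurons take values $\sigma_i\in\{0,\pm1\}$. Let $Q$ and $A$ be the numbers of active sites of a state $\sigma$ and of a pattern $\xi$. Each site lies in one of five cells, and $z_c$ is the number of sites in cell $c$.

| $c$ | $+$ | $-$ | $10$ | $01$ | $00$ |
|---|---|---|---|---|---|
| sites | $\sigma_i\xi_i=1$ | $\sigma_i\xi_i=-1$ | $\sigma_i\ne0=\xi_i$ | $\sigma_i=0\ne\xi_i$ | $\sigma_i=\xi_i=0$ |
| $Q_c$ | $Q$ | $Q$ | $Q$ | $N-Q$ | $N-Q$ |
| $\omega_c$ | $a/2$ | $a/2$ | $1-a$ | $a$ | $1-a$ |

For fixed $\sigma$ and random $\xi$, the count $z_c$ is binomial with parameters $(Q_c,\omega_c)$.

We use the order parameters of [1], normalized with the actual activity $\hat a=A/N$ of each pattern:

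$$
q=\frac QN,\quad m=\frac{z_+-z_-}{A},\quad n=\frac{z_++z_-}{A},\quad s=\frac{z_{10}}{N-A},\quad l=n-s .
$$

They define the sign-symmetric channel

$$
P(\pm\xi|\xi)=\tfrac{n\pm m}2,\quad P(0|\xi)=1-n\quad(\xi\ne0);\qquad P(\pm1|0)=\tfrac s2,\quad P(0|0)=1-s. \tag{3}
$$

Its mutual information is $I=S[\sigma]-S[\sigma|\xi]$, where $S[\sigma]=-q\ln(q/2)-(1-q)\ln(1-q)$ and $S[\sigma|\xi]$ is the mean conditional entropy. With $f(k)=k\ln k$,

$$
NI(\sigma;\xi)=\sum_cf(z_c)+(z_++z_-)\ln2-f(Q)-f(N-Q)-f(A)-f(N-A)+f(N). \tag{4}
$$

We study the two Hamiltonians

$$
\mathcal H=-N\sum_{\mu}I(\sigma;\xi^\mu),\qquad \mathcal H_{\exp}=-\sum_{\mu}e^{NI(\sigma;\xi^\mu)}. \tag{5}
$$

The first is the one truncated in [1]. Both are invariant under $\sigma\to-\sigma$.

At $T=0$ an updated neuron takes a value of least energy given the others, with ties broken arbitrarily. The *parallel dynamics* updates all neurons at once, and a *sweep* updates them in the order $1,\dots,N$. A *descent* is any sequence of single-neuron changes that strictly lower the energy, continued while one exists. At $T=1/\beta>0$ we use the Glauber dynamics, which updates one randomly chosen neuron at a time.

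The pattern to be retrieved is $\zeta=\xi^1$. We condition on it and assume that its activity $q_0$ satisfies $|q_0-a|\le N^{-1/3}$, which has probability tending to one. A *cue* is a state $\sigma$ such that $(\sigma,\zeta)$ is independent of the other patterns. We write $d(\sigma)$ for the number of *errors*, that is, of sites with $\sigma_i\ne\zeta_i$, and set

$$
L_d=\ln(N/d),\qquad b=\sqrt{1+\alpha}.
$$

For $\mathcal H$ we allow any load $\alpha\le\kappa_0\ln N$, with $\kappa_0$ arbitrary but fixed. "With high probability" (w.h.p.) means with probability tending to one, uniformly in this range. Constants $c,C,K,\dots$ are positive and do not depend on $N$, $\alpha$ or $d$, and $N$ is always large.

We use the following standard facts on the sub-Gaussian and sub-exponential norms $\psi_2,\psi_1$ [11]. A linear combination of independent, centred, uniformly bounded variables has $\psi_2$ norm at most $C$ times the Euclidean norm of its coefficients. For any two variables, $\|ZZ'\|_{\psi_1}\le\|Z\|_{\psi_2}\|Z'\|_{\psi_2}$. If $Z$ is centred and $\|Z\|_{\psi_1}\le B$, then

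$$
\ln Ee^{tZ}\le\tfrac12t^2EZ^2+C|t|^3B^3\qquad(|t|\le c/B), \tag{6}
$$

and a sum of at most $p$ independent copies obeys Bernstein's inequality,

$$
P\Big(\Big|\sum_\mu Z_\mu\Big|\ge y\Big)\le2\exp\Big[-c\min\Big(\frac{y^2}{pB^2},\frac yB\Big)\Big]. \tag{7}
$$

## 3. Mutual Information

### 3.1 Exact local fields

Define

$$
\Psi=\sum_cz_c\ln\frac{z_c}{\omega_cQ_c}=NI+A\ln\frac{\hat a}{a}+(N-A)\ln\frac{1-\hat a}{1-a}. \tag{8}
$$

The difference $\Psi-NI$ is nonnegative and does not depend on $\sigma$.

Give neuron $i$ the trial value $x$, and let $c$ be the cell of the pair $(x,\xi_i)$. Up to a term independent of $x$, the resulting value of $NI$ is

$$
\ell_i(x;\sigma,\xi)=\varphi(z'_c)-\varphi(Q'_c)-\ln\omega_c,\qquad \varphi(k)=\int_k^{k+1}(1+\ln y)\,dy, \tag{9}
$$

where primes denote counts without site $i$. We have $k\le e^{\varphi(k)-1}\le k+1$. Hence, when $q$ is bounded away from $0$ and $1$,

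$$
e^{\ell_i(x)}=\frac{z_c}{\omega_cQ_c}+O(1/N). \tag{10}
$$

We first take $\xi=\zeta$, which gives the signal. Suppose that $l\ge\delta$ for a fixed $\delta>0$, and that $M=z_+-z_-\ge2$. Then $s+\hat a\delta\le q\le n-(1-\hat a)\delta$, so (10) applies. There are three comparisons.

- At an active site of $\zeta$, the leading terms of (10) for $x=\zeta_i$ and $x=0$ are proportional to $(n+m)/q\ge1+c$ and $(1-n)/(1-q)\le1$.
- At an inactive site, those for $x=0$ and $x=\pm1$ are proportional to $(1-s)/(1-q)\ge1+c$ and $s/q\le1$.
- For the two signs at an active site, $\varphi'(k)\ge1/(k+1)$ gives $\varphi(z'_+)-\varphi(z'_-)\ge(M-1)/(N+1)$.

Therefore, with $c$ depending on $\delta$,

$$
\ell_i(\zeta_i;\sigma,\zeta)-\ell_i(x;\sigma,\zeta)\ge cM/N\qquad\text{for all } i \text{ and all } x\ne\zeta_i. \tag{11}
$$

Near the pattern the signal is much stronger. Fix a small $\rho>0$ and let $1\le d\le\rho N$. If $d(\sigma)\le d$, the cells $+$ and $00$ hold at least $cN$ sites each, and the other three hold at most $d$. By (10),

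$$
\ell_i(\zeta_i;\sigma,\zeta)-\ell_i(x;\sigma,\zeta)\ge L_d-C\qquad(x\ne\zeta_i). \tag{12}
$$

If $d(\sigma)=d$, the three small cells contribute $d\ln d+O(d)$ to (4). The remaining terms differ from their values at $\sigma=\zeta$ by $-d\ln N+O(d)$. Thus

$$
NI(\zeta;\zeta)-NI(\sigma;\zeta)=dL_d+O(d). \tag{13}
$$

Now let $\xi$ be independent of $\sigma$, which gives the cross-talk. Given $\xi_i$, the count $z'_c$ is binomial with $k=Q'_c\ge cN$ trials and probability $\omega=\omega_c$. It exceeds $k\omega/2$ except with probability $e^{-cN}$. Using $\varphi(z)=1+\ln z+1/(2z)+O(z^{-2})$ and expanding about $z=k\omega$, we get

$$
E\varphi(z'_c)=1+\ln(k\omega)-\frac{1-\omega}{2k\omega}+\frac1{2k\omega}+O(k^{-3/2})=\varphi(k)+\ln\omega+O(k^{-3/2}).
$$

The terms of order $1/N$ in (9) therefore cancel:

$$
E\,\ell_i(x;\sigma,\xi)=O(N^{-3/2}). \tag{14}
$$

This cancellation is essential, since a mean of order $1/N$ would add up to a bias of order $\alpha$.

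### 3.2 Derivation of the effective Hamiltonian

Put $\hat\xi=\xi/\sqrt a$ and $\hat\eta=(\xi^2-a)/\sqrt{a(1-a)}$. Under (1), the functions $1,\hat\xi,\hat\eta$ are an orthonormal basis, and $1,\hat\eta$ are an orthonormal basis of the even functions. Their completeness relations give, for the cell of $(x,\xi_i)$, the identity

$$
\frac{z_c}{\omega_cQ_c}=1+x\hat\xi_iU(\sigma)+\hat\eta_iV_{x^2}(\sigma). \tag{15}
$$

Here $U$ and $V_1$ are the averages of $\sigma_j\hat\xi_j$ and $\hat\eta_j$ over the active neurons, and $V_0$ is the average of $\hat\eta_j$ over the silent ones. With $V=V_1-V_0$,

$$
U=\frac1N\sum_ju_j\hat\xi_j,\quad V=\frac1N\sum_j\tilde u_j\hat\eta_j,\qquad u_j(\sigma)=\frac{\sigma_j}q,\quad\tilde u_j(\sigma)=\frac{\sigma_j^2-q}{q(1-q)}. \tag{16}
$$

We introduce the Hebbian cross-talk fields at the pattern,

$$
h_i(x)=\frac1N\sum_{\mu\ge2}\sum_{j\ne i}\Big[(x-\zeta_i)u_j(\zeta)\hat\xi_i^\mu\hat\xi_j^\mu+(x^2-\zeta_i^2)\tilde u_j(\zeta)\hat\eta_i^\mu\hat\eta_j^\mu\Big], \tag{17}
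$$

and write $h(\tau)=\sum_ih_i(\tau_i)$ for a state $\tau$. We shall compare $h(\tau)$ with the true cross-talk in favour of the errors of $\tau$ when the network is in state $\sigma$:

$$
G(\sigma,\tau)=\sum_{\mu\ge2}\sum_i\big[\ell_i(\tau_i;\sigma,\xi^\mu)-\ell_i(\zeta_i;\sigma,\xi^\mu)\big]. \tag{18}
$$

Fix $1\le d\le\rho N$ and two states $\sigma,\tau$ with at most $d$ errors each. Call a pattern *regular* if each of its five counts relative to $\zeta$ is at least half its mean. By Hoeffding's inequality this fails with probability at most $e^{-cN}$, so w.h.p. all patterns $\mu\ge2$ are regular.

For a regular pattern and small $\rho$, the ratio (15) lies between two positive constants. We can then expand the logarithm of (10). The contribution of the pattern to $G$ is

$$
XU(\sigma)+YV(\sigma)+O\big(d\,[U^2+V_0^2+V_1^2+1/N]\big), \tag{19}
$$

with $X=\sum_i(\tau_i-\zeta_i)\hat\xi_i$ and $Y=\sum_i(\tau_i^2-\zeta_i^2)\hat\eta_i$. Its contribution to $h(\tau)$ is $XU(\zeta)+YV(\zeta)+O(d/N)$.

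The variables $X,Y$ have $\psi_2$ norm $O(\sqrt d)$, and $U,V_0,V_1$ have $\psi_2$ norm $O(N^{-1/2})$. The differences $U(\sigma)-U(\zeta)$ and $V(\sigma)-V(\zeta)$ have coefficients $O(1/N)$ on at most $d$ sites and $O(d/N^2)$ elsewhere. Their $\psi_2$ norms are thus $O(\sqrt d/N)$.

Let $R$ be the difference of the two contributions, set to zero for an irregular pattern. These estimates give $\|R\|_{\psi_1}\le Cd/N$. Moreover $ER=O(dN^{-3/2})$. Indeed, (14) controls the mean of the contribution to $G$, the terms of (17) are centred, and irregular patterns alter the means by at most $N^Ce^{-cN}$.

Summed over the patterns, the means give $O(d)$. Apply (7) to $R-ER$ with $y=C_1bd$. For large $C_1$ the probability is at most $2e^{-3N}$, and there are at most $N9^N$ triples $(d,\sigma,\tau)$. Hence w.h.p., simultaneously for all of them,

$$
|G(\sigma,\tau)-h(\tau)|\le Cbd. \tag{20}
$$

To pass from fields to energies, set

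$$
\Gamma(\sigma)=N\sum_{\mu\ge2}[I(\sigma;\xi^\mu)-I(\zeta;\xi^\mu)]-h(\sigma).
$$

Let $\sigma'$ run over the $d=d(\sigma)$ states obtained by correcting one error. Then $\sum_{\sigma'}[\Gamma(\sigma)-\Gamma(\sigma')]=G(\sigma,\sigma)-h(\sigma)$. By (20), $\Gamma(\sigma)$ is within $Cb$ of the average of the $\Gamma(\sigma')$. Induction from $\Gamma(\zeta)=0$ gives $|\Gamma(\sigma)|\le Cbd$.

Together with (13), this shows that w.h.p., uniformly for $1\le d=d(\sigma)\le\rho N$,

$$
\mathcal H(\sigma)-\mathcal H(\zeta)=d\ln\frac Nd-\sum_ih_i(\sigma_i)+O(bd). \tag{21}
$$

Near a pattern, the network is a random-field model with a logarithmically diverging restoring force.

### 3.3 Statistics of the cross-talk

For $0\le T<1$ define

$$
\lambda=\min(1/T,2),\qquad w=\frac{v\lambda^2}{2(\lambda-1)}. \tag{22}
$$

In particular $w=2v$ for $T\le1/2$. We shall use repeatedly that $yb\to\infty$ whenever $y\ge\max(1,Ne^{-w\alpha-Kb})$. Indeed, either $\alpha\le\ln N/(2w)$ and $y\ge N^{1/3}$, or $b\ge c\sqrt{\ln N}$.

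**Upper bound.** Let $\sigma$ have $d$ errors. One pattern contributes to $h(\sigma)$ a centred variable with $\psi_1$ norm at most $C\sqrt{d/N}$.

In (17), terms belonging to different unordered pairs $\{i,j\}$ are uncorrelated, and the $\hat\xi$ terms are uncorrelated with the $\hat\eta$ terms. Pairs of two error sites add $O(d^2/N^2)$ to the variance. Also $\sum u_j^2=N/q_0$ and $\sum\tilde u_j^2=N/[q_0(1-q_0)]$. The variance is therefore at most

$$
\frac1N\sum_i\Big[\frac{(\sigma_i-\zeta_i)^2}{q_0}+\frac{(\sigma_i^2-\zeta_i^2)^2}{q_0(1-q_0)}\Big]+\frac{Cd^2}{N^2}.
$$

At $q_0=a$ the bracket equals $4/a$ for a sign error and $(2-a)/[a(1-a)]$ for an activity error. This is the origin of (2).

Let $r=Ne^{-w\alpha-Kb}\ge1$ with $K$ large. For $d\le r$, the ratio $d/N$ is small and $\alpha\sqrt{d/N}$ is bounded. Thus (6) gives

$$
\ln Ee^{\pm\lambda h(\sigma)}\le d\,(\lambda^2v\alpha/2+C). \tag{23}
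$$

There are at most $(2eN/d)^d$ states with $d$ errors. Given any $K_1$, we can therefore choose $K$ so large that

$$
\begin{aligned}
E\sum_{1\le d(\sigma)\le r}e^{\lambda[\,|h(\sigma)|-dL_d+K_1bd\,]}
&\le\sum_{d\le r}e^{-d[(\lambda-1)(L_d-w\alpha)-(C+2K_1)b]}\\
&\le\sum_{d\le r}e^{-(\lambda-1)d[\ln(r/d)+2b]}\le C(re^b)^{1-\lambda}\to0 .
\end{aligned} \tag{24}
$$

The last inequality uses $d[\ln(r/d)+b]\ge\ln r+b$ for $1\le d\le r$. In particular, w.h.p. every term of the random sum is below one:

$$
|h(\sigma)|\le d\,(L_d-K_1b)\qquad\text{for all }1\le d=d(\sigma)\le r. \tag{25}
$$

**Lower bound.** Let $\alpha\ge\alpha_0$, a large constant, and let $t\in[0,2]$. Choose a set $\mathcal S$ of $\lfloor N/\alpha\rfloor$ active sites of $\zeta$. At these sites consider the error that attains the maximum in (2), namely $x_i=-\zeta_i$ if $a\le2/3$ and $x_i=0$ otherwise. Split $h_i(x_i)=h_i^{\rm out}+h_i^{\rm in}$ according to whether $j\notin\mathcal S$ or $j\in\mathcal S$ in (17).

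Condition on the pattern entries outside $\mathcal S$. The $h_i^{\rm out}$ are then independent, and each is a sum over $\mu$ of independent centred terms. By Hoeffding's inequality, w.h.p. all these terms are $O(N^{-1/3})$. The conditional variance of $h_i^{\rm out}$ does not depend on $i$. It has mean $v\alpha+O(1)$ and variance $O(p/N^2)$, so w.h.p. it equals $v\alpha+O(1)$.

An exponential tilt with parameter in $[0,2]$ changes the variance of each term by a factor $1+O(N^{-1/3})$. The cumulant generating function $\Lambda$ of $h_i^{\rm out}$ thus satisfies

$$
\Lambda''(t)=v\alpha+O(1),\qquad\Lambda'(t)=tv\alpha+O(1),\qquad\Lambda(t)=t^2v\alpha/2+O(1).
$$

Under the tilted law, Chebyshev's inequality gives $|h_i^{\rm out}-tv\alpha|\le Cb$ with probability at least $1/2$. Undoing the tilt,

$$
P(h_i^{\rm out}\ge tv\alpha-Cb)\ge e^{-t^2v\alpha/2-C'b}.
$$

Take $K_2$ large, and an integer $d\ge1$ with

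$$
t^2v\alpha/2+K_2b\le L_d\le w\alpha. \tag{26}
$$

Put $N_t=Ne^{-t^2v\alpha/2-K_2b}$, so that $N_t\ge d$. The expected number of sites with $h_i^{\rm out}\ge tv\alpha-Cb$ is at least $e^bN_t$, which diverges. By independence, w.h.p. there are at least $N_t$ such sites.

It remains to control $h^{\rm in}$. For a set $D\subset\mathcal S$ of size $d$, one pattern contributes to $\sum_{i\in D}h_i^{\rm in}$ a centred variable with $\psi_1$ norm at most $C\sqrt{d/(N\alpha)}$. By (7), the sum exceeds $C_1d\sqrt\alpha$ in modulus with probability at most $2e^{-cC_1\alpha d}$. There are at most $e^{d(w\alpha+1)}$ sets $D$, so for large $C_1$ w.h.p. this happens for none of them.

We now place the errors on any $d$ of the sites found above. Under (26), w.h.p.

$$
\#\{\sigma:\ d(\sigma)=d,\ h(\sigma)\ge d(tv\alpha-K_2b)\}\ \ge\ (N_t/d)^d=e^{d[L_d-t^2v\alpha/2-K_2b]}. \tag{27}
$$

## 4. Asymptotic Dynamics

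### 4.1 The untruncated Hamiltonian

Here $T=0$ and $w=2v$. We work on the events (20), (21) and (25), with $K_1$ large. The argument adapts the error contraction of Komlós and Paturi [12] and the energy barriers of Newman [7].

Let $\sigma$ have at most $d$ errors, with $1\le d\le r$, and put $k=\lceil d/2\rceil$. Suppose that a parallel step leaves at least $k$ errors. Keep exactly $k$ of them to form a state $\tau$. Each of these neurons weakly preferred $\tau_i$ to $\zeta_i$. Summing the preferences and using (12), (20) and (25) gives

$$
0\le-k(L_d-C)+k(L_k-K_1b)+Cbd .
$$

This is impossible for large $K_1$, since $d\le2k$ and $L_k-L_d\le\ln2$.

So at most $(d-1)/2$ errors remain, however ties are broken. The parallel dynamics reaches $\zeta$ within $\log_2N$ steps. The case $d=1$ shows that $\zeta$ is a strict local minimum. Any local minimum is a fixed point for some tie-breaking, so there is no other one within distance $r$.

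By (21) and (25), every state with $\lfloor r\rfloor$ errors has energy at least $\mathcal H(\zeta)+r$. A state with $d\le r'=re^{-K'b}$ errors has energy at most $\mathcal H(\zeta)+2dL_d$, and

$$
2dL_d\le2r'\ln(N/r')\le2(2v+K+K')\,b^2e^{-K'b}\,r<r
$$

for large $K'$. A descent from such a state cannot leave the ball of radius $r$, so it ends at $\zeta$.

For the opposite direction, fix $c_0>0$ and suppose that

$$
\alpha\ge\alpha_0,\qquad c_0\alpha\le L_d\le2v\alpha-K_3b. \tag{28}
$$

Choose $t\in(0,2)$ by $t^2v\alpha/2=L_d-K_2b$, so that (26) holds. Then $tv\alpha\ge\sqrt{2v\alpha L_d}-Cb$, and

$$
\sqrt{2v\alpha L_d}-L_d=\frac{(2v\alpha-L_d)\sqrt{L_d}}{\sqrt{2v\alpha}+\sqrt{L_d}}\ge cK_3b .
$$

For large $K_3$, (21) and (27) give w.h.p. a state with $d$ errors and

$$
\mathcal H(\sigma)\le\mathcal H(\zeta)-bd. \tag{29}
$$

Define the two radii

$$
r_\pm=N\exp\big(-w\alpha\pm K\sqrt{1+\alpha}\big), \tag{30}
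$$

where $K$ is enlarged to absorb $K'$ and to exceed $K_3$. The choice $d=\lceil r_+\rceil$ satisfies (28) with $c_0=\frac12\min(1/\kappa_0,2v)$, once $\alpha_0$ is large. We have proved the following.

**Result 1.** *There are constants $K,\alpha_0$ such that, with $w=2v$ in (30), the following hold w.h.p. for $\mathcal H$.*

*(i) If $r_-\ge1$, the pattern $\zeta$ is a strict local minimum. Every state with at most $r_-$ errors is brought exactly to $\zeta$, both by the parallel dynamics within $\log_2N$ steps and by every descent.*

*(ii) If $\alpha\ge\alpha_0$, some state with $\lceil r_+\rceil$ errors has lower energy than $\zeta$, so no descent from it reaches $\zeta$.*

*In particular, $\zeta$ ceases to be a fixed point at*

$$
p_c=\frac N{2v}\Big[\ln N+O\big(\sqrt{\ln N}\big)\Big]. \tag{31}
$$

The errors in (i) may be chosen by an adversary who knows all the patterns.

At small load, cues can be much farther away. Let a cue $\sigma$ have $m,l\ge\delta$. By (11), the signal favours $\zeta_i$ at every site by a constant $\Delta>0$. If the first parallel step leaves at least $k=\lceil\epsilon N\rceil$ errors, then $G(\sigma,\tau)\ge k\Delta$ for some $\tau$ with $k$ errors.

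Define regularity relative to $\sigma$ instead of $\zeta$. By (19) and (14), the contribution of a pattern to $G$, set to zero if it is irregular, has $\psi_1$ norm $O(\sqrt\epsilon)$ and mean $O(kN^{-3/2})$. By (7), the probability that such a $\tau$ exists is at most

$$
2(2e/\epsilon)^k\exp[-cN\min(\epsilon/\alpha,\sqrt\epsilon)]+o(1).
$$

Choose first $\epsilon$ and then $\alpha\le1$ small. The bound vanishes and $k\le r_-$, so Result 1 completes the retrieval. Thus *for every $\delta>0$ there is $\alpha_\delta>0$ such that, at loads $\alpha\le\alpha_\delta$, the parallel dynamics takes a cue with $m,l\ge\delta$ exactly to $\zeta$ w.h.p.*

### 4.2 The exponentiated Hamiltonian

We now use $\mathcal H_{\exp}$ and let $p$ be arbitrary. Exponentiating the energy is the idea of [9]. Selecting the stored word of largest empirical mutual information is Goppa's decoding rule [13,14]. We show that single-neuron updates carry out this selection, even when the cue has no sign information.

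Fix a state $\tau$ and draw $\xi$ from (1). The counts are multinomial within each of the two groups of cells, and $Q!/\prod z_c!\le Q^Q/\prod z_c^{z_c}$. Each count vector therefore has probability at most $e^{-\Psi}\le e^{-NI}$. There are at most $(N+1)^3$ count vectors, so

$$
E\sum_{\mu\ge2}e^{NI(\tau;\xi^\mu)}\le p\,(N+1)^3. \tag{32}
$$

Take a cue $\sigma$ with $l\ge\delta$ and $z_+-z_-\ge2$. Consider the states

$$
\sigma^k=(\zeta_1,\dots,\zeta_k,\sigma_{k+1},\dots,\sigma_N),\qquad k=0,\dots,N,
$$

which do not depend on the other patterns. Correcting a site cannot decrease $n$ or $z_+-z_-$, and cannot increase $s$. So (11) holds at every $\sigma^k$, and $I(\sigma^k;\zeta)$ is nondecreasing in $k$.

When neuron $k$ is updated in state $\sigma^{k-1}$, the term $\mu=1$ of $\mathcal H_{\exp}$ therefore favours $\zeta_k$ by at least $(c/N)e^{NI(\sigma;\zeta)}$. The same holds for every neuron in state $\zeta$. All terms $e^{NI}$ are positive, so a wrong choice requires the sum in (32) to reach this margin at one of $4N$ fixed competing states. Markov's inequality and the symmetry $\sigma\to-\sigma$ give the following.

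**Result 2.** *Let a cue $\sigma$ have $l\ge\delta>0$ and $|m|\ge2/A$. One sweep of $\mathcal H_{\exp}$ ends exactly at $\operatorname{sign}(m)\,\zeta$, and this state is a fixed point, except with probability at most*

$$
C\,N^5\,p\,e^{-NI(\sigma;\zeta)}. \tag{33}
$$

This is optimal up to a power of $N$, as the converse argument of Verdú and Han [15] shows. Choose an index $J$ uniformly, and generate $\sigma$ from $\xi^J$ independently at each site, through any channel of the form (3). Consider any procedure that guesses $J$ from the cue, the patterns and the channel.

The empirical parameters maximize the likelihood within the family (3). Hence

$$
P(\sigma|\xi)\le e^{-NS[\sigma|\xi]}=e^{NI(\sigma;\xi)}e^{-NS[\sigma]}.
$$

Also $\sum_\sigma e^{-NS[\sigma]}\le N+1$, since each value of $Q$ contributes a binomial probability. Given the patterns and any internal randomness of the procedure, each $\sigma$ is assigned one index. The probability of a correct guess together with $e^{NI}\le p/N^2$ is thus at most $p^{-1}(p/N^2)(N+1)$. It follows that

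$$
P(\text{correct})\le P\big(NI(\sigma;\xi^J)>\ln p-2\ln N\big)+2/N. \tag{34}
$$

By (33), the network already succeeds w.h.p. when $NI\ge\ln p+6\ln N$.

In particular, fix a channel with $n>s$ and mutual information $I_*$. The empirical $I$ and $l$ converge to $I_*$ and $n-s$. Moreover $|z_+-z_-|\ge2$ w.h.p., even if the channel has $m=0$, because $z_+-z_-$ is a sum of independent, identically distributed, nondegenerate steps.

Consequently, *with $p=e^{NR}$ the network retrieves the pattern up to its global sign for every $R<I_*$, and no procedure identifies it for $R>I_*$.* When $R$ is below the entropy of (1), w.h.p. no other pattern equals $\pm\xi^J$, so retrieval would imply identification. The network is never told the channel.

## 5. Phase diagram

We return to $\mathcal H$, now at $0<T<1$. The Gibbs weight of the states around the pattern, relative to the pattern itself, is

$$
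Z(r)=\sum_{1\le d(\sigma)\le r}e^{-\beta[\mathcal H(\sigma)-\mathcal H(\zeta)]}.
$$

The radii $r_\pm$ are given by (30), with $w$ from (22).

Suppose $r_-\ge1$. By (21), for large $K_1$, each term of $Z(r_-)$ multiplied by $e^{d(\sigma)}$ is at most $e^{\beta[|h(\sigma)|-dL_d+K_1bd]}$. The bracket is nonpositive by (25), and $\beta\ge\lambda$. Thus (24) gives, in probability,

$$
\sum_{1\le d(\sigma)\le r_-}e^{d(\sigma)}e^{-\beta[\mathcal H(\sigma)-\mathcal H(\zeta)]}\to0. \tag{35}
$$

Start the Glauber dynamics at $\zeta$. By detailed balance, the probability of being at $\sigma$ at any given time is at most $e^{-\beta[\mathcal H(\sigma)-\mathcal H(\zeta)]}$. To leave the ball, the chain must visit a state with $\lfloor r_-\rfloor$ errors. By (35), the probability of being away from $\zeta$ after $k$ updates is at most $o(1)\,(1+ke^{-\lfloor r_-\rfloor})$.

Conversely, let $\alpha\ge\alpha_0$ and $d=\lceil r_+\rceil$, so that $c_0\alpha\le L_d\le w\alpha-Kb$. If $L_d\le2v\alpha-K_3b$, then (29) gives $Z(d)\ge e^{\beta bd}$. This always applies for $T\le1/2$.

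Otherwise $1<\beta<2$ and $L_d>2v\alpha-K_3b\ge\beta^2v\alpha/2+K_2b$ for large $\alpha_0$. We may then take $t=\beta$ in (27). With (21) and $\beta^2v/2=(\beta-1)w$, this gives

$$
\ln Z(d)\ge d\,[(\beta-1)(w\alpha-L_d)-Cb]\ge bd
$$

for large $K$. In both cases $Z(d)$ diverges.

Finally, let $T>1$. We have $Eh_i(x)^2\le C\alpha$. By Markov's inequality, w.h.p. at least half of the $2N$ single errors have $|h_i(x)|\le(\ln N)^{3/4}$. Then (21) gives $Z(1)\ge N^{1-\beta-o(1)}$. Altogether we obtain the following, with limits in probability.

**Result 3.** *Fix $0<T<1$. There are constants $K,\alpha_0$ with these properties.*

*(i) If $r_-\ge1$, then $Z(r_-)\to0$. After any given number $k\le e^{r_-}$ of Glauber updates from $\zeta$, the network is w.h.p. exactly at $\zeta$.*

*(ii) If $\alpha\ge\alpha_0$, then $Z(\lceil r_+\rceil)\to\infty$.*

*For $T>1$, $Z(1)\to\infty$ at every load considered.*

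On the scale $p=\kappa N\ln N$, the boundary of the error-free phase is therefore $\kappa=1/w$, that is,

$$
\kappa_c(T)=\begin{cases}\dfrac1{2v}, & 0\le T\le\frac12,\\[2mm] \dfrac{2T(1-T)}v, & \frac12\le T<1,\\[2mm] 0,& T>1.\end{cases} \tag{36}
$$

Below this line the pattern carries almost all the Gibbs weight of a ball of radius $N^{1-\kappa/\kappa_c+o(1)}$. Above it the pattern is outweighed by its nearest neighbours. The boundary is flat for $T\le1/2$ because the instability is then driven by the largest cross-talk fields. This is the freezing mechanism of the random energy model [16].

At $T=0$, sign errors limit the capacity for $a\le2/3$, where $\kappa_c=a/8$. Activity errors limit it for $a\ge2/3$, where $\kappa_c=a(1-a)/(4-2a)$. The maximum $\kappa_c=1/12$ is reached for uniform patterns. For $a=2/3$ the fully connected networks compare as follows.

| Hamiltonian | Number of patterns | Retrieval |
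|---|---|---|
| BEG, replica theory [3] | $0.091N$ | with errors |
| BEG, rigorous [4] | order $N/\ln N$ | exact |
| $\mathcal H$ | $\frac1{12}N\ln N$, sharp | exact |
| $\mathcal H_{\exp}$ | $e^{NR}$ for all $R<I_*$, optimal | exact up to global sign |

The cue emphasized in [1] has $l=1$, $q=a$ and vanishing $m$. Its information is $I_*=-a\ln a-(1-a)\ln(1-a)$. The diluted BEG network retrieves from it partially, at a finite load per connection. The network $\mathcal H_{\exp}$ retrieves from it exactly at every exponential rate below $I_*$.

## 6. Conclusions

We have determined what the higher-order terms of the mutual information contribute to the three-state network. They make the restoring force diverge at a pattern, while the cross-talk keeps its Hebbian form up to a controlled remainder. The error-free capacity rises from order $N/\ln N$ to $N\ln N/(2v)$, with matching bounds on the radius of attraction and on the phase boundary. Exponentiating the information extends retrieval from vanishing overlap to the Shannon limit, for all sign-symmetric channels with $n>s$ at once.

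Both Hamiltonians contain multi-neuron interactions. Like dense associative memories, they are evaluated from the patterns rather than from $N^2$ couplings, so we claim no gain per pair synapse. Retrieval from vanishing overlap is proved for $\mathcal H_{\exp}$; for $\mathcal H$ the admissible load depends on the initial overlap. The results are asymptotic and concern a typical pattern at fixed activity.

The sparse limit, the line $T=1$ and the states with errors beyond the boundary (36) remain to be studied. Since Section 3 uses little beyond multinomial counts and an orthonormal basis, we expect it to extend to the multi-state networks of [2].
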